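\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor={blue!60!black},citecolor=black]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\err}{err}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
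\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\title{\bf\fontsize{18pt}{20pt}\selectfont Additive Quasi-Isometries to Graphs with Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a graph has a tree-decomposition in which every bag is the union of $k$ sets of bounded diameter, then it is quasi-isometric, with purely additive error, to a graph with treewidth at most $k^2+2k$. This removes the multiplicative error from a characterisation due to Hickingbotham and to Nguyen, Scott and Seymour. The same conclusion holds for graphs quasi-isometric to graphs with treewidth $k$, and the case $k=2$ proves a conjecture of Nguyen, Scott and Seymour. We also show that the treewidth has to grow, from $k$ to at least $2k-O(1)$. This disproves their conjecture that multiplicative error can be removed within every class that is closed under contraction and subdivision.
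\end{abstract}

\section{Introduction}

Coarse graph theory, as set out by Georgakopoulos and Papasoglu~\cite{GP}, studies those features of a graph that survive a quasi-isometry.\footnote{Graphs are finite, simple and unweighted unless we say otherwise, and $\NN=\{1,2,\dots\}$.} A quasi-isometry may distort distances both by a multiplicative factor and by an additive term, and only the first kind of error grows with the distance. So once a graph is known to be quasi-isometric to a simpler graph, it is natural to ask whether the multiplicative factor is needed.

In this paper, we answer this question for bounded treewidth. The factor can always be removed, but only at the price of a larger treewidth. We begin with the relevant definitions.

For $L,C\in\NN$, an \defn{$(L,C)$-quasi-isometry} from a graph $G$ to a graph $H$ is a map $\phi\colon V(G)\to V(H)$ such that every vertex of $H$ is within distance $C$ of $\phi(V(G))$ and, for all $u,v\in V(G)$,
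\begin{align*}
\dist_H(\phi(u),\phi(v))&\leq L\dist_G(u,v)+C,\\
\dist_G(u,v)&\leq L\dist_H(\phi(u),\phi(v))+C.
\end{align*}
In this case $G$ is \defn{$(L,C)$-quasi-isometric} to $H$. The map is \defn{additive} if $L=1$. A class $\mathcal G$ is \defn{quasi-isometric} to a class $\mathcal H$ if, for some fixed $L$ and $C$, each member of $\mathcal G$ is $(L,C)$-quasi-isometric to a member of $\mathcal H$. It is \defn{additively quasi-isometric} to $\mathcal H$ if we can take $L=1$. A tree-decomposition of $G$ is \defn{$(k,d)$-centred} if every bag is a union of at most $k$ sets, in each of which any two vertices are at distance at most $d$ in $G$. Such decompositions go back to Dragan and Abu-Ata~\cite{DA}.

Hickingbotham~\cite[Theorem~1]{H} and, independently, Nguyen, Scott and Seymour~\cite{NSS1} proved that these decompositions characterise the classes that are quasi-isometric to classes with bounded treewidth. Starting from a $(k,d)$-centred tree-decomposition, the first paper reaches treewidth $2k-1$. The second reaches the optimal treewidth $k$ with $L=(2k+2)d$, and leaves open whether $L=1$ is possible, as it is for $k=1$ by a theorem of Berger and Seymour~\cite{BS}. Our main result makes the characterisation additive.

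\begin{thm}\label{Centred}
There is a function $f\colon\NN\to\NN$ such that, for all $d,k\in\NN$, every graph with a $(k,d)$-centred tree-decomposition is $(1,f(k)d)$-quasi-isometric to a graph with treewidth at most $k^2+2k$.
\end{thm}

The same proof upgrades any quasi-isometry to a graph with bounded treewidth.

\begin{thm}\label{Upgrade}
There is a function $f\colon\NN\to\NN$ such that, for all $k,q\in\NN$, every graph that is $(q,q)$-quasi-isometric to a graph with treewidth at most $k$ is $(1,f(k)q^2)$-quasi-isometric to a graph with treewidth at most $k^2+2k$.
\end{thm}

Nguyen, Scott and Seymour~\cite[Conjecture~1.6]{NSS2} conjectured the case $k=2$, with any constant bound on the final treewidth. Additive quasi-isometries were previously known for trees~\cite{CDNRV,Kerr,BS}, for graphs with bounded pathwidth or linewidth~\cite{NSS2}, for cacti~\cite{PS}, and for $K_{2,t}$-minor-free graphs~\cite{CV}.

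In each of those results the new target stays in the class of the old one. Nguyen, Scott and Seymour~\cite[Conjecture~1.2]{NSS2} conjectured that this can be arranged for every class of connected graphs that is closed under contracting and subdividing edges, and asked in particular about the connected graphs with treewidth at most $k$. Our next result shows that it cannot.

\begin{thm}\label{Lower}
There is a constant $k_0$ such that, for all $k,C\in\NN$, there is a connected graph $G$ with the following properties:
\begin{itemize}
\item $G$ has a matching $M$ such that $\tw(G/M)<k+k_0$; and
\item every graph to which $G$ is $(1,C)$-quasi-isometric has treewidth at least $2k-1$.
\end{itemize}
\end{thm}

This graph $G$ is $(2,1)$-quasi-isometric to $G/M$ and has a $(k+k_0,1)$-centred tree-decomposition. So for all large $k$, the conjecture fails for treewidth $k$, and the optimal width in \cite{NSS1} cannot be combined with $L=1$. Davies, Hatzel and Hickingbotham~\cite{DHH} had shown that one cannot always obtain an additive quasi-isometry by reweighting the given target. As noted in~\cite{NSS2}, that does not contradict the conjecture.

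Thus the best possible width in Theorems~\ref{Centred} and~\ref{Upgrade} lies between $2k-O(1)$ and $k^2+2k$. We do not determine it. Also, $k_0$ is large, so Theorem~\ref{Lower} does not decide whether treewidth $2$ can be preserved.

Theorem~\ref{Upgrade} applies to every class known to be quasi-isometric to a class with bounded treewidth. By \cite[Theorem~4]{H}, this gives the following.

\begin{cor}
Every class of graphs with bounded rank-width, tree independence number, mim-width or sim-width is additively quasi-isometric to a class with bounded treewidth.
\end{cor}

Several of our ideas have precedents. Lowering the width by means of a geodesic that meets every bag is the method used for pathwidth in~\cite{NSS2}. The nested partitions in Section~\ref{SecUpper} are in the spirit of the factorisation theorems of Simon~\cite{Simon} and Colcombet~\cite{Col}, and our families of forests resemble the guidance systems used by Boja\'nczyk and Pilipczuk~\cite{BP}. Splitting vertices so that some turns cost an extra unit, as we do in Section~\ref{SecLower}, comes from~\cite{DHH}.

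\section{Straight Trees}\label{SecTrees}

In this section, we show that almost geodesic paths with a common start can be replaced by a tree. Throughout, $k\in\NN$, $H$ is a connected graph with treewidth at most $k$, and $\delta$ is a pseudometric on $V(H)$. Later, $\delta$ will record distances in $G$.

Fix an \defn{elimination tree} $T$ for $H$. This is a rooted tree on $V(H)$ in which the ends of each edge of $H$ are comparable, and in which $|A_t|\leq k$ for every $t$. Here $T_t$ consists of $t$ and its descendants, and $A_t$ is the set of vertices outside $T_t$ that are adjacent in $H$ to a vertex of $T_t$. (To obtain $T$, take a chordal supergraph of $H$ with clique number at most $k+1$, order its vertices so that the earlier neighbours of each vertex form a clique, and let the parent of a vertex be its last earlier neighbour.) Write $s\preceq t$ if $t\in T_s$, and define the intervals $[s,t]$ and $[s,t)$ accordingly. We identify subtrees of $T$ with their vertex sets. The following facts will be used without comment:
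\begin{itemize}
\item if $s\preceq t$, then $A_t\subseteq A_s\cup[s,t)$;
\item every walk in $H$ between a vertex outside $T_t$ and a vertex of $T_t\cup A_t$ meets $A_t$; and
\item every connected subgraph of $H$ or $T$ has a \defn{top}, meaning a vertex $s$ such that the subgraph lies in $T_s$.
\end{itemize}

A walk in $H$ is \defn{$c$-straight} if $\delta(x,y)+\delta(y,z)\leq\delta(x,z)+c$ whenever $x,y,z$ occur on it in this order. We direct the edges of each rooted forest in $H$ away from the roots, and say that $u$ \defn{reaches} $v$ if the forest has a directed path from $u$ to $v$, possibly of length $0$. The forest is \defn{$c$-straight} if all its directed paths are.

\begin{obs}\label{Splice}
Every $c$-straight walk contains a $c$-straight path with the same ends. If a subwalk of a $c$-straight walk is replaced by a $c$-straight walk with the same ends, then the result is $5c$-straight.
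\end{obs}

\begin{proof}
For the first statement, delete closed subwalks. For the second, let $u,v$ be the ends of the walk, let $p,p'$ be the ends of the subwalk, and let $x,y,z$ occur in order on the result. List these seven vertices in order and sum the distances between consecutive ones. Now remove the five inner vertices one at a time, beginning with those strictly between $p$ and $p'$. Each removal lowers the sum by at most $c$. Hence
\[\delta(u,x)+\delta(x,y)+\delta(y,z)+\delta(z,v)\leq\delta(u,v)+5c\leq\delta(u,x)+\delta(x,z)+\delta(z,v)+5c.\qedhere\]
\end{proof}

\begin{lem}\label{Tree}
There is $K\in\NN$, depending only on $k$, with the following property. If $\LL$ is a non-empty family of $c$-straight paths that all start at a vertex $r$, then $H$ contains a $Kc$-straight tree with root $r$ and vertex set $\bigcup(V(P)\colon P\in\LL)$.
\end{lem}

\begin{proof}
A \defn{lane} is a subpath of a member of $\LL$, directed away from $r$. Let
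\[\sigma(u,v)=\delta(r,u)+\delta(u,v)-\delta(r,v).\]
Then $0\leq\sigma(u,w)\leq\sigma(u,v)+\sigma(v,w)$, and $\sigma(u,v)\leq c$ if there is a lane from $u$ to $v$. The \defn{slack} of a rooted forest is the maximum of $\sigma(u,v)$ where $u$ reaches $v$. Since
\[\delta(x,y)+\delta(y,z)-\delta(x,z)=\sigma(x,y)+\sigma(y,z)-\sigma(x,z),\]
a forest with slack at most $Bc$ is $2Bc$-straight.

For disjoint $X,U\subseteq V(H)$, say that $X$ \defn{feeds} $U$ if each vertex of $U$ ends a lane whose first vertex is in $X$ and whose other vertices are in $U$. A \defn{$j$-instance} is a triple $(X,U,S)$ where $X$ feeds $U$, $S$ is a subtree of $T$ containing the root, and $|A_t\cap U|\leq j$ for all $t\in S$. A \defn{solution} is a rooted forest in $H[X\cup U]$ that has root set $X$ and contains $U\cap S$. Put
\[B_0=1,\qquad B_j'=(4j+2)B_{j-1}+2,\qquad B_j=3(B_{j-1}+B'_j).\]
We prove by induction that every $j$-instance has a solution with slack at most $B_jc$. The lemma follows with $K=2B_k$, by taking $X=\{r\}$ and $S=V(T)$, and letting $U$ consist of the other vertices on members of $\LL$.

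If $j=0$, then each vertex of $U\cap S$ is the top of its component of $H[U]$. So these vertices lie in distinct components, and we simply take one feeding lane for each. Now let $j\geq1$.

\medskip\noindent\textbf{Rounds.}
We twice use the following scheme to grow a forest $F$ from the root set $X$. A vertex is \defn{free} if it lies in $U\setminus V(F)$. The growth happens in \defn{rounds}, each held at a vertex of $S$ and named after it. The first round is held at the root of $T$ and has \defn{depth} $0$.

The round at $s$ selects pairwise incomparable vertices $t\in S\cap T_s$, called its \defn{stops}, for each of which $A_t\cap U$ consists of $j$ free vertices. Let $S_s$ be obtained from $S$ by deleting $T_t$ for each stop $t$. The round then enlarges $F$ twice, so that no vertex of $S_s\cap T_s$ remains free. Each enlargement adds a solution of an instance $(X',U',S_s)$, where $X'\subseteq V(F)$ and $U'$ is a set of free vertices in $T_s$. Finally, the round discards every newly added vertex that does not reach $S_s$. Afterwards a round of depth one greater is held at each stop.

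By induction, $A_s$ has no free vertex when the round at $s$ starts. So its stops differ from $s$, and the process ends with a solution. It also follows that each free vertex in $T_s$ ends a \defn{free lane}: a lane whose first vertex is in $F$ and whose other vertices are free and lie in $T_s$, all at the start of the round. We need two further facts.
\begin{enumerate}[(R1)]
\item A vertex added and kept in a round of depth $n$ lies outside $T_t$ for every round $t$ of depth at least $n+2$.
\item If a vertex of $U\cap(T_s\cup A_s)$ is in $F$ when the round at $s$ starts, then it was added in a round $s'\prec s$.
\end{enumerate}
For (R1), suppose that a vertex of $T_t$ is added and kept in a round $s$ of depth $n$. Then $s\prec t$. The vertex reaches $S_s$, so $F$ meets $A_t\cap U$ at the end of that round. But $A_t\cap U$ is still free in the later round that selects $t$, a contradiction. For (R2), the vertex lies in $T_{s'}$, so $s'$ is comparable with $s$, and $s'$ is the earlier round. By (R2), the rounds that supply the edges of a directed path in $F$ lie on one branch of $T$ and have increasing depths. Each of them supplies at most two subpaths, one from each of its solutions.

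\medskip\noindent\textbf{Special instances.}
Call the $j$-instance $(X,U,S)$ \defn{special} if, for all $t\in S$ with $|A_t\cap U|=j$ and all $y\in U\cap T_t$, some $a\in A_t\cap U$ has $\sigma(a,y)\leq c$. We first solve special instances with slack at most $B'_jc$.

Consider a round $s$ of depth $qj+i$, where $0\leq i<j$. If $q=0$, let $D=\emptyset$. Otherwise let $s^*\preceq s$ be the round of depth $qj$. The round $s$ \defn{treats} the $(i+1)$th vertex $b$ of $A_{s^*}\cap U$, in a fixed order, and $D$ is the set of vertices that $b$ currently reaches. Let $W$ be the set of free vertices in $T_s$ that end a free lane starting outside $D$. The stops are the minimal $t\in S\cap T_s$ such that $A_t\cap U$ consists of $j$ free vertices and is either contained in $W$ (a \defn{full} stop) or disjoint from $W$ (an \defn{empty} stop).

Obtain $W_0$ from $W$ by deleting $T_t$ for each empty stop $t$. Then $W_0$ is a union of components of $H[W]$, so $V(F)\setminus D$ feeds $W_0$. By the choice of the stops, $(V(F)\setminus D,W_0,S_s)$ is a $(j-1)$-instance. Add a solution given by induction. Now $F$ contains $W\cap S_s$. In particular, for each full stop $t$, it contains $A_t\cap U$, and no vertex of $D$ reaches this set. Let $W_1$ be the set of vertices in $T_s$ that are still free and lie outside $T_t$ for every full stop $t$. Then $V(F)$ feeds $W_1$. If $x\in S_s$ and $|A_x\cap W_1|=j$, then $A_x\cap U$ is free and disjoint from $W$, contrary to the choice of the stops. So $(V(F),W_1,S_s)$ is a $(j-1)$-instance, and we add a solution given by induction.

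Let $P$ be a directed path from $u$ to $y\neq u$ in the final forest, and let $n$ be the depth of the round that supplies its first edge. If $y$ is added at depth at most $n+2j$, then $\sigma(u,y)\leq(4j+2)B_{j-1}c$. Otherwise, consider the branch of rounds leading to the one that adds $y$. It includes a round $s^*$ whose depth is a multiple of $j$ between $n+2$ and $n+j+1$. By (R1), the second vertex of $P$ is outside $T_{s^*}$, so $P$ contains some $b\in A_{s^*}\cap U$. Some round $s$ on the branch, of depth at most $n+2j$, treats $b$. Let $t$ be the next round on the branch, so $y\in T_t$.

Since $P[b,y]$ meets $A_t\cap U$, the stop $t$ is empty. Choose $a\in A_t\cap U$ with $\sigma(a,y)\leq c$. In round $s$ we had $a\notin W$, so there is a free lane to $a$ from some $p\in D$. By (R2), the directed path from $u$ through $b$ to $p$ is supplied by at most $2j$ rounds. Thus $\sigma(u,y)\leq4jB_{j-1}c+2c\leq B_j'c$.

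\medskip\noindent\textbf{General instances.}
Now let $(X,U,S)$ be any $j$-instance. In the round at $s$, let $D$ be the set of vertices currently reached from $A_s\cap U$. Let $W$ and $W'$ be the sets of free vertices in $T_s$ that end a free lane starting outside $D$ and inside $D$, respectively. The stops are the minimal $t\in S$ with $|A_t\cap W|=j$. First add a solution of the $(j-1)$-instance $(V(F)\setminus D,W,S_s)$ given by induction. For each stop $t$, the forest now contains $A_t\cap U$, and no vertex of $D$ reaches this set.

Let $U'$ be the set of vertices in $W'$ that are still free and lie outside $T_t$ for every stop $t$. Then $(V(F),U',S_s)$ is a $j$-instance, and we claim that it is special. Let $x\in S_s$ with $|A_x\cap U'|=j$, and let $y\in U'\cap T_x$. Then $s\prec x$ and $A_x\cap U=A_x\cap U'$. This set is free, whereas each vertex of $D$ is joined to $A_s$ by a path in $F[U\cap V(F)]$. So $D\cap T_x=\emptyset$. Hence a free lane from $D$ to $y$ meets $A_x\cap U'$, which proves the claim. Add a solution with slack at most $B'_jc$.

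Suppose that a directed path has its first edge supplied at depth $n$ and its last at depth at least $n+3$. Let $s$ and $t$ be the rounds of depth $n+2$ and $n+3$ on its branch. By (R1), the path meets $A_s\cap U$ and later $A_t\cap U$, which the round at $s$ has ruled out. So each directed path is supplied by at most three rounds, and the slack is at most $B_jc$.
\end{proof}

\section{Upper Bound}\label{SecUpper}

In this section, we prove Theorems~\ref{Centred} and~\ref{Upgrade}. The idea is as follows. A straight forest can be given edge lengths under which all its directed paths have almost the right length. If we attach several such forests to $H$ by sufficiently long edges, then no path can profit from switching between them. So it suffices to find a few straight forests in which any two vertices are joined almost optimally with boundedly many switches. One forest handles the paths that dip into some $T_t$ and return. The remaining $k$ forests come from nested partitions of $T$, each of which takes care of one more vertex of the sets $A_t$.

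Keep the notation of Section~\ref{SecTrees}, and call a number \defn{bounded} if it is at most a function of $k$. Let $c_j=K^j$ and $c^*=5c_{k+1}$, where $K$ is from Lemma~\ref{Tree}. Given rooted forests $F_0,\dots,F_k$ in $H$, a \defn{route} from $u$ to $v$ is a sequence $u=z_0,\dots,z_n=v$ in which any two consecutive vertices are adjacent in $H$ or are the ends, in either order, of a directed path in some $F_j$. Let $\err(u,v)$ be the minimum, over all these routes, of
\[n+\sum_{i=1}^n\delta(z_{i-1},z_i)-\delta(u,v).\]

\begin{lem}\label{Routes}
Suppose that any two vertices of $H$ are joined by a $1$-straight path. Then there are $c^*$-straight rooted forests $F_0,\dots,F_k$ in $H$ such that $\err(u,v)$ is bounded for all $u,v\in V(H)$.
\end{lem}

We build up to the proof of this lemma. Concatenating routes gives
\begin{equation}\label{Concat}
\err(u,w)\leq\err(u,v)+\err(v,w)+\delta(u,v)+\delta(v,w)-\delta(u,w).
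\end{equation}
The \defn{error} of a walk with ends $u,v$ is $\err(u,v)$. By \eqref{Concat}, if a $c^*$-straight walk is cut into $m$ pieces with error at most $E$, then its error is at most $m(E+c^*)$.

\begin{obs}\label{Hop}
Let $z_0,\dots,z_n$ occur in order on a $c^*$-straight walk, and colour some of the steps $(z_{i-1},z_i)$ using at most $m$ colours. Suppose that $\err(z_{i-1},z_{i'})\leq E$ whenever $i\leq i'$ and either steps $i$ and $i'$ have the same colour or steps $i,\dots,i'$ are all uncoloured. Then $\err(z_0,z_n)\leq(2m+1)(E+c^*)$.
\end{obs}

\begin{proof}
Cut just before the first coloured step and just after the last step with the same colour. Repeat on the remainder, which has fewer colours. This gives at most $2m+1$ pieces.
\end{proof}

Our next lemma supplies $F_0$.

\begin{lem}\label{Ears}
There is a $c^*$-straight rooted forest $F_0$ and a bounded number $E_0\geq 1$ such that the following holds, however $F_1,\dots,F_k$ are chosen. For every $t$, each $c^*$-straight walk with both ends outside $T_t$ and all internal vertices in $T_t$ has error at most $E_0$.
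\end{lem}

\begin{proof}
A \defn{$t$-ear} is a $c^*$-straight path of length at least $2$ with both ends in $A_t$ and all internal vertices in $T_t$. By Observation~\ref{Splice}, it suffices to bound the errors of these paths.

We define a list $\EE_t$ of $t$-ears for each $t$. The list at the root is empty. If $t$ has parent $s$, go through $\EE_s$ in order and replace each entry by those of its subpaths that are $t$-ears. Append one \defn{new} entry for every $t$-ear. Then delete each entry that has the same pair of ends as an earlier entry. The result is $\EE_t$. So $|\EE_t|\leq k^2$, and every $t$-ear has the same ends as an entry of $\EE_t$. Each entry is derived from a unique new entry, its \defn{origin}. If $x$ lies on an entry of $\EE_x$, then $x$ is \defn{owned} by the origin of the first such entry. Let $F_0$ be the disjoint union, over all origins $P$, of the maximal subpaths of $P$ whose vertices are owned by $P$. Root each of these paths at one end.

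Fix $t$ and let $\EE_t=(P_1,\dots,P_m)$. For $x\in T_t$, give an entry at $x$ the label $i$ if it is derived from $P_i$, and the label $\infty$ if there is no such $i$. Each of these lists is sorted by label. Let $Z_i$ consist of the ends of $P_i$ and the vertices $x\in T_t$ that lie on an entry of $\EE_x$ with label $i$. When a list is passed from a vertex $s$ to a child, the only new end that can arise is $s$. Thus every entry with label $i$, deleted or not, has both ends in $Z_i$.

Suppose that $y,z\in Z_i$ and that $P_i[y,z]$ has internal vertices, none of them in $Z_i$. We claim that $y,z\in Z_{i'}$ for some $i'<i$. Take an internal vertex $w$, and follow the entry with label $i$ that contains $w$ through the lists from $t$ down to $w$. Since $w\notin Z_i$, at some point it is deleted. The deleted entry has its ends in $Z_i$ and no internal vertex in $Z_i$, so it is $P_i[y,z]$. An earlier entry has the same ends. Its label is less than $i$, since the entries with label $i$ in one list are distinct subpaths of $P_i$. This proves the claim.

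We now show by induction on $i$ that $\err(u,v)$ is bounded for $u,v\in Z_i$. Since $m\leq k^2$, this completes the proof. List the vertices of $Z_i$ on $P_i[u,v]$ in order, each one twice. If both ends of a step lie in some $Z_{i'}$ with $i'<i$, colour it with one such $i'$. Two steps with the same colour are handled by induction. By the claim, a run of uncoloured steps traverses a subpath of $P_i$ edge by edge. Its internal vertices lie in $Z_i$ but in no earlier $Z_{i'}$, so they are owned by the origin of $P_i$. Hence this subpath has error at most $3+2c^*$. Now apply Observation~\ref{Hop}.
\end{proof}

We next define, for $j=0,\dots,k+1$, a partition of $T$ into subtrees called the \defn{regions of level $j$}. Each region $S$ of level $j\geq1$ comes with a $c_j$-straight rooted tree $R_S$ in $H$, which may be empty. A directed path \defn{runs into} $T_s$ if all its vertices, except possibly the first, lie in $T_s$. If $S$ has top $s$ and $P$ is a directed path of $R_S$ that runs into $T_s$, then $V(P)\cap(S\cup A_s)$ is a \defn{trace of level $j$}. A \defn{$j$-cover} is a union of at most $j$ traces of level at most $j$. The regions will have the following property.
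\begin{itemize}
\item[$(\ast)$] If $S$ is a region of level $j$ with top $s$, and $t\in S$, then some $j$-cover $Y$ satisfies $|A_x\setminus Y|\leq k-j$ for all $x$ with $s\prec x\preceq t$.
\end{itemize}

The only region of level $0$ is $V(T)$. Given a region $S$ of level $j\leq k$, we divide it into regions of level $j+1$, called its \defn{subregions}, from the top down. The top of $S$ is the top of a subregion of \defn{generation} $0$. Once a subregion $S'$ of generation $n$ is known, each vertex of $S\setminus S'$ with its parent in $S'$ is the top of a subregion of generation $n+1$. The \defn{checkpoints} of $S$ are the tops of the subregions whose generation is divisible by $k$. For a checkpoint $p$ and $b\in A_p$, let $R(p,b)$ be the $c_{j+1}$-straight tree obtained by applying Lemma~\ref{Tree} to all $c_j$-straight paths that start at $b$ and have their other vertices in $T_p$.

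It remains to define the subregion $S'$ with a given top $s'$, say of generation $qk+i$ where $0\leq i<k$. Let $p\preceq s'$ be the last checkpoint. If $|A_p|\leq i$, let $R_{S'}$ be empty. Otherwise let $R_{S'}=R(p,b)$, where $b$ is the $(i+1)$th vertex of $A_p$ in a fixed order. Then $S'$ consists of $s'$ and all $t\in S\cap T_{s'}$ for which there are a $j$-cover $Y$ and a directed path $P$ of $R_{S'}$ that runs into $T_{s'}$ such that
\begin{equation}\label{Continue}
|A_x\setminus(Y\cup V(P))|\leq k-j-1\quad\text{for all $x$ with $s'\prec x\preceq t$.}
\end{equation}
This is a subtree. It satisfies $(\ast)$, because the sets $A_x$ in \eqref{Continue} lie in $S'\cup A_{s'}$. Note that $(\ast)$ forces every region of level $k+1$ to be a single vertex.

\begin{lem}\label{Traces}
With $F_0$ as in Lemma~\ref{Ears}, there are $c^*$-straight rooted forests $F_1,\dots,F_k$ and a bounded number $E_1$ such that $\err(u,v)\leq E_1$ whenever $u$ and $v$ lie in a common trace of level at most $k$.
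\end{lem}

\begin{proof}
To build $F_j$, start with the empty forest and process the regions of level $j$ in order of the distance of their tops from the root of $T$. When we come to a region $S$ with top $s$, let $O$ be the current vertex set of $F_j$. Add to $F_j$ the union of all directed paths of $R_S$ that lie in $T_s\setminus O$ and end in $S$. The result is a $c_j$-straight rooted forest.

Fix such $S$, $s$ and $O$. Each vertex of $O\cap T_s$ reaches an earlier region in $F_j$. That region is disjoint from $T_s$, so the vertex reaches some $a\in A_s$. Thus $O\cap T_s$ is covered by the at most $k$ paths $Q_a$, for $a\in A_s\cap O$, where $Q_a$ is the directed path of $F_j$ from a root to $a$.

Let $X=T_s\setminus S$. This is a union of sets $T_x$ with no edges between them. So by Lemma~\ref{Ears}, a $c^*$-straight walk with ends outside $X$ and internal vertices in $X$ has error at most $E_0$. In particular, this applies to the part of a directed path of $R_S$ running into $T_s$ that goes from $A_s$ to its first vertex in $S$. So it suffices to bound the error of a directed path $P$ of $R_S$ that lies in $T_s$ and has both ends in $S$.

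Let $z_0,\dots,z_n$ be the vertices of $P$ in $S$, in order. If $P[z_{i-1},z_i]$ meets some $Q_a$, colour step $i$ with one such $a$. A run of uncoloured steps is a directed path of $F_j$, and a single step has error at most $E_0$. Suppose that steps $i<i'$ both have colour $a$, and meet $Q_a$ at $p$ and $p'$ respectively. In $P[z_{i-1},z_{i'}]$, replace $P[p,p']$ by $Q_a[p,p']$. The resulting walk is $c^*$-straight by Observation~\ref{Splice}, and its internal vertices outside $X$ all lie on $Q_a$. Cutting at the first and last of them, if there are any, gives $\err(z_{i-1},z_{i'})\leq2E_0+1+2c^*$. Now apply Observation~\ref{Hop}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Routes}]
Take the forests from Lemmas~\ref{Ears} and~\ref{Traces}. For $s\preceq t$, an \defn{$[s,t]$-path} is a path with both ends in $A_s\cup[s,t]$ and all internal vertices in $T_s$. We prove the following for $j=k+1,k,\dots,0$ in turn:
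\begin{quote}
if $[s,t]$ lies in a region of level $j$, then every $c_j$-straight $[s,t]$-path has bounded error.
\end{quote}
The case $j=0$ suffices. Indeed, cutting a $1$-straight path from $u$ to $v$ at its top gives an $[r,u]$-path and an $[r,v]$-path, where $r$ is the root of $T$.

If $j=k+1$, then $s=t$. Cut the path at $s$ if possible, and apply Lemma~\ref{Ears} at the children of $s$. So let $j\leq k$, and let $S$ be a region of level $j$ containing $[s,t]$. Moving $s$ up only enlarges the set of $[s,t]$-paths, so we may assume that $s$ is the top of $S$.

Call a path \defn{short} if it is a $c_{j+1}$-straight $[p,t']$-path, where $[p,t']\subseteq S$ and $p$ is the only checkpoint in $[p,t']$. We claim that short paths have error at most some bounded $E$. If $p\prec x\preceq t'$ and $x$ has parent $x^-$, then cutting a $[p,t']$-path at its internal vertices in $A_x$ gives at most $k+1$ pieces. A piece that meets $T_x$ is an $[x,t']$-path, and any other piece is a $[p,x^-]$-path. Since $[p,t']$ meets at most $k$ subregions, we can therefore cut a short path into at most $(k+1)^{k-1}$ pieces to which the case $j+1$ applies. This proves the claim.

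Let $Q$ be a $c_j$-straight $[s,t]$-path. After one cut, we may assume that $Q$ goes from its top $u$ to a vertex $v$. If $v\in A_s$, then $u\in A_s$ and Lemma~\ref{Ears} applies. So assume $v\in[s,t]$. Let $p_1\prec\dots\prec p_n$ be the checkpoints of $S$ with $u\prec p_i\preceq v$. If $n=0$, then $Q$ is short. Otherwise, let $b_i$ be the last vertex of $Q$ outside $T_{p_i}$. Then $b_i\in A_{p_i}$, and $b_1,\dots,b_n$ occur on $Q$ in this order. Each of $Q[u,b_1]$ and $Q[b_n,v]$ is short or a single vertex. It remains to bound $\err(b_1,b_n)$.

Let $Y$ be the $j$-cover given by $(\ast)$ for $t$, and let $1\leq i<n$. The path $Q[b_i,b_{i+1}]$ shows that $R(p_i,b_i)$ contains $b_{i+1}$. Let $P_i$ be the directed path of this tree from $b_i$ to $b_{i+1}$. One of the $k$ subregions meeting $[p_i,p_{i+1})$, say $S'$ with top $s'$, has $R_{S'}=R(p_i,b_i)$. Let $s''$ be the first vertex of $[s',p_{i+1}]$ outside $S'$, and let $P$ be the final part of $P_i$ from its last vertex outside $T_{s'}$. Then $P$ runs into $T_{s'}$. It meets $A_x$ whenever $s'\prec x\preceq s''$, since $b_{i+1}\in T_x\cup A_x$. If $P$ avoided $Y\cap A_x$ for all these $x$, then \eqref{Continue} would put $s''$ in $S'$. Hence $P_i$ contains a vertex
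\[y_i\in Y\cap\big(A_{p_i}\cup[p_i,p_{i+1})\big).\]
Both $P_i[b_i,y_i]$ and $P_i[y_i,b_{i+1}]$ are short.

The set $Y$ is a union of at most $j$ traces. Colour the step $(b_i,b_{i+1})$ with one of them that contains $y_i$. If $i\leq i'$, then the straightness of $P_i$, $P_{i'}$ and $Q$ gives
\[\delta(b_i,y_i)+\delta(y_i,y_{i'})+\delta(y_{i'},b_{i'+1})\leq\delta(b_i,b_{i'+1})+4c^*.\]
So if these two steps have the same colour, then $\err(b_i,b_{i'+1})\leq2E+E_1+4c^*$ by \eqref{Concat} and Lemma~\ref{Traces}. By Observation~\ref{Hop}, $\err(b_1,b_n)$ is bounded.
\end{proof}

We can now prove our main lemma.

\begin{lem}\label{MainLemma}
There is a function $g\colon\NN\to\NN$ with the following property. Let $a,b,k\in\NN$, let $G$ and $H$ be connected graphs with $\tw(H)\leq k$, and let $\phi\colon V(G)\to V(H)$ be such that:
\begin{itemize}
\item $\dist_H(\phi(u),\phi(v))\leq a$ for every edge $uv$ of $G$;
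\item every vertex of $H$ is within distance $a$ of $\phi(V(G))$; and
\item $\dist_G(u,v)\leq b$ whenever $\dist_H(\phi(u),\phi(v))\leq3a$.
\end{itemize}
Then $G$ is $(1,g(k)b)$-quasi-isometric to a graph with treewidth at most $k^2+2k$.
\end{lem}

\begin{proof}
For $x\in V(H)$, choose $\psi(x)\in V(G)$ with $\dist_H(\phi(\psi(x)),x)\leq a$. Define $\delta(x,y)=\dist_G(\psi(x),\psi(y))$. Then $\delta(x,y)\leq b$ for each edge $xy$ of $H$, and
\begin{equation}\label{Close}
\dist_G(\psi(x),v)\leq b\quad\text{whenever }\dist_H(x,\phi(v))\leq a.
\end{equation}
Given $x,y\in V(H)$, let $v_0,\dots,v_n$ be a shortest path in $G$ from $\psi(x)$ to $\psi(y)$. Join the consecutive terms of $x,\phi(v_0),\dots,\phi(v_n),y$ by shortest paths in $H$. By \eqref{Close}, $\psi$ maps each vertex of this walk to within distance $b$ of some $v_i$, with $i$ non-decreasing along the walk. So the walk is $6b$-straight. Apply Lemma~\ref{Routes} to $\delta/(6b)$, and put $c=6bc^*$. In terms of $\delta$, we obtain $c$-straight forests $F_0,\dots,F_k$ and a bounded $N$ such that any $x,y$ are joined by a route with at most $N$ steps and total $\delta$-length at most $\delta(x,y)+6bN$.

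Construct $J$ from $H$ by adding disjoint copies of $F_1,\dots,F_k$ and joining each copied vertex to its original. Adding these copies to the bags of a tree-decomposition of $H$ shows that $\tw(J)\leq(k+1)^2-1$. Extend $\delta$ to $V(J)$ by treating each copy as its original.

We give lengths to the edges of $J$. In a component of $F_0$ or of a copied forest, with root $r$, let $h(x)$ be the maximum of $\delta(r,w)$ over the vertices $w$ that reach $x$. Give a directed edge $xy$ of this component the length $h(y)-h(x)\in\{0,\dots,b\}$. Give all other edges of $J$ the length $5c$, and call them \defn{long}. Straightness gives $\delta(r,x)\leq h(x)\leq\delta(r,x)+c$, and so, if $x$ reaches $y$,
\[\delta(x,y)-2c\leq h(y)-h(x)\leq\delta(x,y)+c.\]
A path from $x$ to $y$ with no long edge consists of at most two directed paths, so it has length at least $\delta(x,y)-4c$. Each long edge $xy$ has length at least $\delta(x,y)+4c$. This gives the first of the following inequalities for $x,y\in V(H)$, and following a route gives the second:
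\[\delta(x,y)-4c\leq\dist_J(x,y)\leq\delta(x,y)+6bN+11cN.\]

Replace each edge of positive length by a path of that length, and then contract the edges of length $0$. The resulting graph $J'$ has treewidth at most $k^2+2k$ and realises the distances of $J$. Each of its vertices is within distance $10c$ of a vertex coming from $H$. By \eqref{Close}, we have $|\delta(\phi(u),\phi(v))-\dist_G(u,v)|\leq2b$ for $u,v\in V(G)$, and $\delta(x,\phi(\psi(x)))\leq b$ for $x\in V(H)$. Hence $\phi$ induces a $(1,g(k)b)$-quasi-isometry from $G$ to $J'$ for a suitable $g$.
\end{proof}

A quasi-isometry induces a bijection between components, so we may assume that the graphs in Theorem~\ref{Upgrade} are connected. That theorem now follows from Lemma~\ref{MainLemma} with $a=2q$ and $b=7q^2$. For Theorem~\ref{Centred} we use the following result of Nguyen, Scott and Seymour~\cite[2.3]{NSS1}.\footnote{Their statement bounds the pseudo-tree-width of the target by $k$, which implies treewidth at most $k$.}

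\begin{lem}[\cite{NSS1}]\label{NSS}
For every $k\in\NN$, if a connected graph has a tree-decomposition in which no bag contains $k+1$ pairwise non-adjacent vertices, then it is $(2k+2,2k-1)$-quasi-isometric to a graph with treewidth at most $k$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Centred}]
We may assume that the given graph $G$ is connected. As in \cite{H,NSS1}, obtain $G_1$ from $G$ by joining any two vertices that share a bag and are at distance at most $d$. Then $\dist_{G_1}\leq\dist_G\leq d\cdot\dist_{G_1}$, and each bag is a union of at most $k$ cliques of $G_1$. Apply Lemma~\ref{NSS} to $G_1$. Viewed as a map on $G$, the resulting quasi-isometry satisfies the hypotheses of Lemma~\ref{MainLemma} with $a=4k+1$ and $b=(3a(2k+2)+2k-1)d$.
\end{proof}

\section{Lower Bound}\label{SecLower}

In this section, we prove Theorem~\ref{Lower}. The graph $G$ is built from ladders in which geodesics from different sources travel along different rails, so that changing rails costs one unit. A target with small treewidth must pinch one of these ladders, and thereby loses that unit. We arrange the ladders so that the losses add up on average, however the target tries to compensate.

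Fix $k,C\in\NN$. Let $N=4C+2$ and $\lambda_n=100^{N+2-n}C$ for $0\leq n\leq N$. Say that a vertex $w$ is \defn{between} $u$ and $v$ if $\dist_G(u,w)+\dist_G(w,v)\leq\dist_G(u,v)+40C$.

We first describe the pattern of the construction. A \defn{type} is a triple $(i,j,\theta)$ with distinct $i,j\in\{1,\dots,21\}$ and $\theta\in\{-1,1\}$, so there are $840$ types. Let $\VV$ be the set of vectors in $\{0,2\}^{21}$ with exactly six zeros. A pair $(i,j)$ is \defn{high} for $g\in\VV$ if $g_i=g_j=2$. The numbers are chosen so that exactly half of the pairs are high: $2\cdot15\cdot14=21\cdot20$. A \defn{move} consists of $g,g'\in\VV$, distinct indices $i,j,i',j'$ and a sign $\theta$, where $(i,j)$ is not high for $g$ and
\[g_{i'}=g_{j'}=0,\qquad g'_{i'}=g'_{j'}=2,\qquad g'_i=g_i,\qquad g'_j=g_j.\]
Its two \defn{inputs} are the types $(i,j',g_i-1)$ and $(i',j,1-g_j)$. Its two \defn{outputs} are the pairs $(g,(i,j,\theta))$ and $(g',(i',j',-\theta))$.

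\begin{lem}\label{Balance}
There is a probability distribution on the moves with the following property. If one input and one output of a random move are chosen by fair coins, then the input is uniform over all types, and the output is uniform over all pairs $(g,\tau)$ where $g\in\VV$ and $\tau$ is a type.
\end{lem}

\begin{proof}
Choose $(g,i,j,\theta)$ uniformly subject to $(i,j)$ not being high for $g$. This extends to a move: let $i',j'$ be two zeros of $g$ outside $\{i,j\}$, and obtain $g'$ by exchanging them with two non-zero entries outside $\{i,j\}$. Choose an extension uniformly. The distribution is invariant under permuting the $21$ indices, and $\theta$ is independent of the rest. So the first output is uniform over the half of the pairs $(g,\tau)$ that are not high, and the second is uniform over the half that are. Since $g_i$ and $g_j$ have the same distribution, the sign of the chosen input is uniform. By invariance, so is its type.
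\end{proof}

We now describe the building block. Obtain $B$ from the complete bipartite graph with parts $\{h_1,\dots,h_k\}$ and $\{o,e_1,\dots,e_{4k}\}$ by replacing each edge $oh_a$ by a path of length $\Lambda$, and each edge $h_ae_\nu$ by a path of length $2\Lambda$ with midpoint $m_{a,\nu}$. To attach a \defn{junction} at vertices $u,u'$ of a connected graph $G_0$, take $\Lambda=\diam(G_0)+1000C$ and add two copies of $B$. For each $w\in V(B)$, join its copies $(w,1)$ and $(w,2)$ by an edge, the \defn{rung} at $w$. Then join $u$ to $(o,1)$ and $u'$ to $(o,2)$ by new paths of lengths $\ell,\ell'\geq\Lambda$. The rung at $o$ is the \defn{entrance} of the junction, and the rungs at the vertices $m_{a,\nu}$ are its \defn{exits}.

Attaching a junction changes no distance in $G_0$, and $G_0$ offers no shortcut between two vertices of the doubled $B$. For $x\in V(G_0)$ and $w\in V(B)$,
\begin{equation}\label{Rails}
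\begin{aligned}
\dist(x,(w,1))&=\dist_B(o,w)+\min\{\dist(x,u)+\ell,\ \dist(x,u')+\ell'+1\},\\
\dist(x,(w,2))&=\dist_B(o,w)+\min\{\dist(x,u)+\ell+1,\ \dist(x,u')+\ell'\}.
\end{aligned}
\end{equation}

The graph $G$ will be built by attaching junctions one at a time, so distances never change once they are defined. It has \defn{sources} $x_1,\dots,x_{21}$. Write $D_l(v)=\dist_G(x_l,v)$. For $0\leq n\leq N$ and $b\in\ZZ^{21}$, a vertex $v$ \defn{has type $(i,j,\theta)$ at $(n,b)$} if the numbers $\xi_l=D_l(v)-b_l$ satisfy
\[\xi_i-\xi_j=\theta\lambda_n+n\qquad\text{and}\qquad\xi_l-\xi_j\geq10\lambda_n\quad\text{for all }l\notin\{i,j\}.\]

\begin{lem}\label{Move}
Consider a move, with notation as above, and let $n<N$. Suppose that $u$ has type $(i,j',g_i-1)$ and $u'$ has type $(i',j,1-g_j)$ at $(n,b)$. Then a junction can be attached at $u,u'$ so that, for every exit, its ends $v=(m_{a,\nu},1)$ and $v'=(m_{a,\nu},2)$ satisfy the following:
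\begin{enumerate}[(a)]
\item $v'$ has type $(i,j,\theta)$ at $(n+1,b+\lambda_ng)$, and $v$ has type $(i',j',-\theta)$ at $(n+1,b+\lambda_ng')$;
\item $(D_i-D_j)(v')+(D_{i'}-D_{j'})(v)=(D_i-D_{j'})(u)+(D_{i'}-D_j)(u')+2$; and
\item $u'$ is not between $x_l$ and $v$ for $l\in\{i,j'\}$, and $u$ is not between $x_l$ and $v$ for $l\in\{i',j\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda=\lambda_n$ and $\lambda'=\lambda_{n+1}$, so $\lambda=100\lambda'$ and $n<\lambda'$. Put $\alpha_l=D_l(u)+\ell-b_l-\kappa$ and $\alpha'_l=D_l(u')+\ell'-b_l-\kappa$. Choose the integers $\kappa$ and $\ell,\ell'\geq\Lambda$ so that $\alpha_{j'}=\lambda+\theta\lambda'$ and $\alpha'_j=g_j\lambda$. The types of $u$ and $u'$ give the first two rows of the following table, and these give the other two.
\[
\begin{array}{c|ccccc}
l&i&j&i'&j'&\text{other}\\\hline
\alpha_l&g_i\lambda+\theta\lambda'+n&\geq10\lambda&\geq10\lambda&\lambda+\theta\lambda'&\geq10\lambda\\
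\alpha'_l&\geq10\lambda&g_j\lambda&\lambda+n&\geq10\lambda&\geq10\lambda\\
\min\{\alpha_l+1,\alpha'_l\}-g_l\lambda&\theta\lambda'+n+1&0&\lambda+n&\lambda+\theta\lambda'+1&\geq8\lambda\\
\min\{\alpha_l,\alpha'_l+1\}-g'_l\lambda&\theta\lambda'+n&1&n+1-\lambda&\theta\lambda'-\lambda&\geq8\lambda
\end{array}
\]
By \eqref{Rails}, adding $2\Lambda+\kappa$ to the last two rows gives $D_l(v')-b_l-g_l\lambda$ and $D_l(v)-b_l-g'_l\lambda$, respectively. This proves (a). The table and \eqref{Rails} also give
\begin{align*}
D_l(v)=D_l(v')-1&=D_l(u)+\ell+2\Lambda&&\text{for }l\in\{i,j'\},\\
D_l(v')=D_l(v)-1&=D_l(u')+\ell'+2\Lambda&&\text{for }l\in\{i',j\}.
\end{align*}
This proves (b), and shows that $\dist_G(u,v)\geq\ell+2\Lambda$ and $\dist_G(u',v)\geq\ell'+2\Lambda$. So each detour in (c) adds at least $|\alpha_l-\alpha'_l|-1>40C$ to the distance.
\end{proof}

We label $v'$ with the first output of the move and $v$ with the second.

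We can now construct $G$. Start with the sources and one vertex $v_\tau$ for each type $\tau=(i,j,\theta)$. Join $v_\tau$ to $x_i$ by a path of length $(100+\theta)\lambda_0$, to $x_j$ by a path of length $100\lambda_0$, and to each other source by a path of length $110\lambda_0$. These are shortest paths, so $v_\tau$ has type $\tau$ at $(0,\mathbf 0)$. The vertices $v_\tau$ form \defn{family} $0$.

A \defn{play} is a run of the following procedure for $n=0,\dots,N-1$. Family $n$ has one vertex of each type at $(n,b)$, for some $b$. For each move in turn, attach a junction at the two relevant members of family $n$ as in Lemma~\ref{Move}, and choose one of its exits. After the last move, choose $g\in\VV$. Then, for each type $\tau$, choose a vertex labelled $(g,\tau)$ among the ends of the exits just chosen; one exists by Lemma~\ref{Balance}. These vertices form family $n+1$, with $b+\lambda_ng$ in place of $b$.

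The graph $G$ has a separate junction for each initial segment of a play whose next action is to attach a junction. We attach these finitely many junctions one at a time, with shorter segments first. Thus every play can be carried out within $G$.

\begin{lem}\label{Width}
There is an absolute constant $k_0$ such that $\tw(G/M)<k+k_0$, where $M$ is the set of all rungs.
\end{lem}

\begin{proof}
Let $\mu$ be the number of moves. Since subdivision does not increase treewidth, we may ignore the unnamed vertices of the paths. For a junction, let $U\subseteq V(G/M)$ consist of the current family and the exits chosen since that family was formed, so $|U|\leq840+\mu$. Give the junction the main bag $\beta=U\cup\{o,h_1,\dots,h_k\}$. For each $\nu$, give $\beta$ a child $\beta\cup\{e_\nu\}$, and give this child the children $\beta\cup\{e_\nu,m_{a,\nu}\}$ for $1\leq a\leq k$. Below this last bag, hang the main bags of the junctions that can come next after the exit at $m_{a,\nu}$ is chosen. Their sets $U$ are contained in it. Hang the main bag of the first junction below a root bag consisting of the sources and family $0$. This is a tree-decomposition whose bags have size at most $k+\mu+861$.
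\end{proof}

For the rest of the section, suppose for a contradiction that $\phi$ is a $(1,C)$-quasi-isometry from $G$ to a graph $H$ with $\tw(H)\leq2k-2$. Write $D'_l(z)=\dist_H(\phi(x_l),z)$. For $z\in V(H)$, choose $\psi(z)\in V(G)$ with $\dist_H(\phi(\psi(z)),z)\leq C$. Then $\psi$ changes distances by at most $3C$. Let
\[Z(v)=\{z\in V(H)\colon\dist_G(\psi(z),v)\leq5C\}.\]
This set contains the images under $\phi$ of $v$ and its neighbours. Call $v$ \defn{rigid} if each difference $D'_i-D'_j$ is constant on $Z(v)$.

Let $P$ be a shortest path in $H$ between two vertices $y\in Z(u)$ and $z\in Z(v)$. Its \defn{shadow} is the walk in $G$ that goes from $u$ through the images under $\psi$ of the vertices of $P$, in order, to $v$, along shortest paths. Each vertex $w$ of the shadow is within distance $5C$ of $\psi(V(P))$, so $P$ meets $Z(w)$. Moreover, $w$ is between $u$ and $v$, since
\[\dist_G(u,w)+\dist_G(w,v)\leq\dist_H(y,z)+26C\leq\dist_G(u,v)+39C.\]

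Let $G_1$ be the graph just after some junction has been attached. By the choice of $\Lambda$, no vertex of a later entrance is between two vertices of $G_1$. So a shadow with both ends in $G_1$ avoids all later entrances. Once those are deleted, the component containing $G_1$ consists of $G_1$ and some pendant paths.

\begin{lem}\label{Rigid}
Every junction has an exit whose two ends are rigid.
\end{lem}

\begin{proof}
Suppose not, and let $y_\nu=\phi((e_\nu,1))$ for $1\leq\nu\leq4k$. These vertices are pairwise at distance at least $4\Lambda-C$. By the standard separator property of treewidth~\cite{RS}, there is a set $X$ of at most $\tw(H)+1\leq2k-1$ vertices such that each component of $H-X$ contains at most half of the $y_\nu$.

Delete from $G$ the ends of the rungs at $o,e_1,\dots,e_{4k}$ and of all later entrances, and let $\Omega_a$ be the component containing the rung at $h_a$. These $k$ components are distinct. So we can fix $a$ such that at most one vertex $p\in X$ has $\psi(p)\in V(\Omega_a)$. (If there is none, ignore all conditions on $p$ below.) Choose $w$ on the path of $B$ from $o$ to $h_a$, at distance $100C$ or $300C$ from $o$, so that $\dist_G((w,1),\psi(p))\geq100C$. Let $Z=Z((w,1))\cup Z((w,2))$. A shortest path between two vertices of $Z$ has its shadow within distance $50C$ of $(w,1)$, hence in $\Omega_a-\psi(p)$, and so the path avoids $X$. Thus $Z$ lies in one component $\Gamma$ of $H-X$.

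For each $\nu$, let $v_\nu$ be an end of the exit at $m_{a,\nu}$ that is not rigid. There is a shortest path $P$ from some $\phi(x_l)$ to some $z_\nu\in Z(v_\nu)$ that avoids $p$. Indeed, otherwise $D'_l(z)=D'_l(p)+\dist_H(p,z)$ for all $l$ and all $z\in Z(v_\nu)$, and $v_\nu$ would be rigid. By \eqref{Rails}, no end of a rung at $e_1,\dots,e_{4k}$ is between $x_l$ and $v_\nu$. So the shadow of $P$ meets the rung at $w$, and $P$ has a subpath $P'$ from $Z$ to $z_\nu$. None of the deleted vertices is between an end of the rung at $w$ and $v_\nu$. So the shadow of $P'$ lies in $\Omega_a$. Hence $P'$ avoids $X$, and $z_\nu$ lies in $\Gamma$.

Finally, $z_\nu$ is joined to $y_\nu$ by a path of length at most $\Lambda+8C$. These $4k$ paths are pairwise disjoint, so at least $2k+1$ of them avoid $X$. Thus $\Gamma$ contains more than half of the $y_\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lower}]
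By Lemma~\ref{Width}, it remains to derive a contradiction from the existence of $\phi$. Define the \defn{value} of a vertex $v$ labelled with the type $(i,j,\theta)$ to be
\[\omega(v)=(D_i-D_j)(v)-(D'_i-D'_j)(\phi(v)).\]
Then $|\omega(v)|\leq2C$. We construct a play in which every chosen exit has rigid ends, as Lemma~\ref{Rigid} allows. So for $n\geq1$, all members of family $n$ are rigid. Choose family $1$ in any such way.

Let $1\leq n<N$ and consider a move applied to family $n$. Use the notation of Lemma~\ref{Move}, with $vv'$ the chosen exit. For $l\in\{i,j'\}$, the shadow of a shortest path from $\phi(x_l)$ to $\phi(v)$ must contain $u$ or $u'$. By Lemma~\ref{Move}(c) it contains $u$, so the path meets $Z(u)$. Therefore
\[D'_l(\phi(v))=\min\{D'_l(z)+\dist_H(z,\phi(v))\colon z\in Z(u)\}\qquad\text{for }l\in\{i,j'\}.\]
Since $u$ is rigid, $D'_i-D'_{j'}$ takes the same value at $\phi(v)$ as at $\phi(u)$. Likewise, $D'_{i'}-D'_j$ takes the same value at $\phi(v)$ as at $\phi(u')$. Since $v'$ is rigid and $\phi(v)\in Z(v')$, the function $D'_i-D'_j$ takes the same value at $\phi(v)$ as at $\phi(v')$. Together with Lemma~\ref{Move}(b), these three equalities give
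\[\omega(v)+\omega(v')=\omega(u)+\omega(u')+2.\]

Let $\omega_n$ be the average value in family $n$, and average this identity over the random move from Lemma~\ref{Balance}. A random end of the chosen exit has expected value $\omega_n+1$, and its label $(g,\tau)$ is uniformly distributed. For each label, select a vertex of greatest value among the ends of chosen exits that carry it. Then for some $g\in\VV$, the $840$ selected vertices with labels $(g,\tau)$ have average value at least $\omega_n+1$. Let them form family $n+1$. It follows that $\omega_N\geq-2C+(N-1)>2C$, which is the required contradiction.
\end{proof}

{\fontsize{11pt}{12pt}\selectfont
}
\end{document}
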